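\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Boundary values of positive free pluriharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a positive free pluriharmonic function on the noncommutative unit ball, with operator coefficients. We prove that, for every row contraction $X$, the function $z\mapsto h(zX)$ has nontangential limits almost everywhere on the circle in the strong resolvent sense. At the left creation operators $h$ has an unrestricted limit, whose Poisson transform is the closable part of $h$. For pure $X$ the exceptional subset of the circle is both null and meager. In contrast with the bounded case it need not be empty: in two or more variables it can contain any $F_\sigma$ null set.
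\end{abstract}

\maketitle

\section*{Contents}
{\it
Introduction
\begin{enumerate}
\item[1.] Inverses of real parts
\item[2.] Fatou's theorem at an arbitrary row contraction
\item[3.] Unrestricted limits and the Poisson representation
\item[4.] Exceptional sets at pure row contractions
\item[5.] An exceptional row isometry
\end{enumerate}

References
}

\section*{Introduction}

Let $\FF_n^+$ be the free monoid with generators $g_1,\dots,g_n$ and identity $g_0$. The full Fock space $F^2$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, with $e_{g_0}=1$. It carries the creation operators $S_ie_\alpha=e_{g_i\alpha}$ and $R_ie_\alpha=e_{\alpha g_i}$. For $X\in B(\cH)^n$ we put $\|X\|=\|\sum X_iX_i^*\|^{1/2}$ and write $X_\alpha$ for the product corresponding to a word $\alpha$. The open unit ball for this norm is $[B(\cH)^n]_1$, and the points of its closure are the row contractions. A row contraction is \emph{pure} if $\sum_{|\alpha|=k}X_\alpha X_\alpha^*\to0$ strongly. All Hilbert spaces are separable.

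A \emph{positive free pluriharmonic function} with coefficients in $B(\cE)$ is a function $h=\re H\ge0$, where
$$H(X)=\sum_{k\ge0}\sum_{|\alpha|=k}H_{(\alpha)}\otimes X_\alpha,\qquad H_{(\alpha)}\in B(\cE),$$
converges in norm on $[B(\cH)^n]_1$ for every $\cH$.

The boundary theory of free pluriharmonic functions is due to Popescu \cite{Po}. He proved that a \emph{bounded} one is the Poisson transform of its strong radial limit at $S=(S_1,\dots,S_n)$, and that it has a strong radial limit at each \emph{pure} row contraction \cite[Theorems 3.1 and 3.3]{Po}. For positive functions he obtained a Herglotz--Riesz representation by completely positive maps \cite[Theorem 5.2]{Po}, but no boundary values.

The closest later result is the Fatou theorem of Jury and Martin \cite{JM}. For $\cE=\CC$, they proved that $h(rS)$ converges in the strong resolvent sense as $r\to1$. They identified the limit with the closable part, in the sense of Simon \cite{Si}, of the form given by the Herglotz--Riesz functional. Their theorem concerns scalar coefficients, radial approach, and the one boundary point $S$. We keep their mode of convergence and remove each of these three restrictions. Put
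$$Q(Z)=(I+h(Z))^{-1},\qquad
\Exc(h,X)=\{\zeta\in\TT:\ Q(r\zeta X)\text{ has no strong limit as }r\to1\}.$$

Section 1 contains a variational convergence criterion. In Section 2 we use it to prove our main theorem:

\smallskip
\emph{For every positive $h$, with arbitrary operator coefficients, and every row contraction $X$, the function $h(zX)$ has a nontangential strong resolvent limit at almost every point of $\TT$.}
\smallskip

\noindent Thus neither boundedness nor purity is needed. We give a formula for the limit and show that it is the largest density whose Poisson integral lies below $h(zX)$. If $X$ is unitarily equivalent to all its rotations, then $\Exc(h,X)$ is empty. For $X=S$ and $\cE=\CC$ this is the convergence theorem of \cite{JM}. If $X$ is absolutely continuous, in particular if it is pure, then $\Exc(h,X)$ is also meager. We do not know of an earlier proof of the main theorem even for operator-valued harmonic functions on the disc. The standard results there concern one vector at a time, or Schatten class values (see \cite[Appendix A]{GWZ}).

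In Section 3 we show that at $S$ no approach region is needed: $h(Z)$ converges whenever $Z\to S$ $*$-strongly. The same holds at the universal model of a noncommutative variety, for instance at the Drury--Arveson shift, if $Z$ stays in the variety. We then extend Popescu's Poisson representation: $h$ is the Poisson transform of its limit at $S$ plus a positive function whose limit at $S$ is zero. We also show that, at an absolutely continuous row isometry, radial convergence for bounded functions implies radial convergence for positive ones.

Comparing \cite[Theorem 3.3]{Po} with \cite{JM}, one would like to have $\Exc(h,X)=\emptyset$ for all pure $X$, or at least for all absolutely continuous row isometries. Sections 4 and 5 disprove both statements. For $n\ge2$, an $F_\sigma$ subset of $\TT$ lies in the exceptional set of a pair $(h,X)$ with $X$ pure if and only if it is null. Divergence at a pure point occurs already for $n=1$ and scalar $h$. For $n\ge2$, even a bounded scalar function can diverge at an absolutely continuous row isometry. We do not describe the exceptional sets completely beyond the class $F_\sigma$.

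\section{Inverses of real parts}

In this section we express $Q$ through a bounded free holomorphic function and reduce its convergence to a single inequality.

For a positive self-adjoint operator $T$, possibly unbounded, put $T[x]=\|T^{1/2}x\|^2$, with the value $\infty$ outside the form domain. Then
\begin{equation}\label{dual}
\begin{split}
\ip{(I+T)^{-1}u}{u}&=\sup_x\{2\re\ip ux-\|x\|^2-T[x]\},\\
\|x\|^2+T[x]&=\sup_u\{2\re\ip ux-\ip{(I+T)^{-1}u}{u}\}.
\end{split}
\end{equation}
We write $T'\le T$ if $T'[x]\le T[x]$ for all $x$, or equivalently $(I+T)^{-1}\le(I+T')^{-1}$. Strong resolvent convergence $T_\lambda\to T$ means that $(I+T_\lambda)^{-1}\to(I+T)^{-1}$ strongly. For uniformly bounded operators it coincides with strong convergence. We also use the standard inequality
\begin{equation}\label{jensen}
(K^*YK)^{-1}\le K^*Y^{-1}K,
\end{equation}
valid for an isometry $K$ and a positive invertible operator $Y$.

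Let $\mathfrak C$ be the set of operators $a$ on a given Hilbert space such that $a^*a\le\re a$. It consists of contractions and is strongly closed. The next two lemmas use ideas from the theory of shorted operators \cite{AT} and from variational convergence of forms \cite{Mo}.

\begin{lemma}\label{rho}
For $a\in\mathfrak C$ there is an operator $0\le\rho(a)\le I$ such that
\begin{equation}\label{var}
\ip{\rho(a)x}{x}=\sup_y\{2\re\ip{x}{ay}-\re\ip{ay}{y}\}.
\end{equation}
It is injective if $a$ has dense range, and it equals $(\re a^{-1})^{-1}$ if $a$ is invertible. The operators
$$\rho_t(a):=\big(\re(a+t)^{-1}\big)^{-1},\qquad t>0,$$
have norm at most $(1+\sqrt t)^2$ and converge weakly to $\rho(a)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $d=\re a$. The supremum in \eqref{var} is at most $\|x\|^2$, because $\ip{dy}{y}\ge\|ay\|^2$. It is positive if $a^*x\ne0$. If $t\|y\|^2$ is subtracted inside the braces, the supremum becomes $\|(d+t)^{-1/2}a^*x\|^2$. So we may take for $\rho(a)$ the increasing limit of $a(d+t)^{-1}a^*$ as $t\downarrow0$.

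If $a$ is invertible, so is $d$, and $a^*(\re a^{-1})a=d$. Hence $(\re a^{-1})^{-1}=ad^{-1}a^*=\rho(a)$. The same computation gives
$$\ip{\rho_t(a)x}{x}=\|(d+t)^{-1/2}(a^*+t)x\|^2.$$
The last assertion follows, since $\|t(d+t)^{-1/2}\|\le\sqrt t$.
\end{proof}

\begin{lemma}\label{crit}
Let $a_\lambda$ be a net of invertible elements of $\mathfrak C$ converging strongly to $a$. If
$$\limsup_\lambda\ip{\rho(a_\lambda)x}{x}\le\ip{\rho(a)x}{x}$$
for all $x$ in a dense set, then $\rho(a_\lambda)\to\rho(a)$ strongly.
\end{lemma}

\begin{proof}
By uniform boundedness the hypothesis holds for all $x$. Formula \eqref{var} gives the opposite inequality for the lower limit, so $\rho(a_\lambda)\to\rho(a)$ weakly. Since $\rho(a_\lambda)^{-1}\ge I$, the vector $v=\rho(a_\lambda)x-a_\lambda y$ satisfies
$$\|v\|^2\le\ip{\rho(a_\lambda)^{-1}v}{v}
=\ip{\rho(a_\lambda)x}{x}-2\re\ip{x}{a_\lambda y}+\re\ip{a_\lambda y}{y}.$$
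Therefore
$$\limsup_\lambda\|\rho(a_\lambda)x-ay\|^2\le\ip{\rho(a)x}{x}-2\re\ip{x}{ay}+\re\ip{ay}{y}.$$
By \eqref{var}, the right side is arbitrarily small for suitable $y$. Thus $\rho(a_\lambda)x$ is a Cauchy net.
\end{proof}

We recall some facts from \cite{Po-an,Po-poi,Po-hol,Po}, omitting tensor factors $I_\cE$ from the notation. If $X$ is pure and $\Delta_X=(I-\sum X_iX_i^*)^{1/2}$, then the Poisson kernel
$$K_Xx=\sum_\alpha e_\alpha\otimes\Delta_XX_\alpha^*x$$
is an isometry and $K_XX_i^*=(S_i^*\otimes I)K_X$. A bounded free holomorphic function $f$ has a strong limit $f(S)=\lim_{r\to1}f(rS)$. These limits are exactly the operators on $\cE\otimes F^2$ that commute with $R_1,\dots,R_n$.

Call a row contraction $X$ \emph{absolutely continuous} if the ranges of the bounded operators $J:F^2\to\cH$ with $JS_i=X_iJ$ span a dense subspace. This agrees with the usual definition by weak-$*$ continuity \cite{DLP,MS}, a fact we shall not need. For such $X$ the strong limit $f(X)=\lim_{r\to1}f(rX)$ exists and is determined by
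\begin{equation}\label{calc}
f(X)J=Jf(S).
\end{equation}
Hence $f(S)\mapsto f(X)$ is a contractive homomorphism which preserves strong convergence of bounded nets and density of ranges. Pure row contractions are absolutely continuous (take $J\xi=K_X^*(\xi\otimes x)$), and they satisfy
\begin{equation}\label{inter}
K_Xf(X)^*=(f(S)^*\otimes I)K_X.
\end{equation}

Until the end of Section 3 we fix a positive free pluriharmonic function $h=\re H$ with coefficients in $B(\cE)$.

\begin{lemma}\label{A}
The function $A=(I+H)^{-1}$ is bounded and free holomorphic, its values lie in $\mathfrak C$, and $Q(Z)=\rho(A(Z))$ for $\|Z\|<1$. If $X$ is absolutely continuous, then $A(X)$ has dense range.
\end{lemma}

\begin{proof}
For $r<1$ the operator $F=I+H(rS)$ has real part at least $I$, so $\|I-\epsilon F\|<1$ for small $\epsilon>0$. Thus $F^{-1}$ is a norm limit of analytic polynomials. Its Fourier coefficients are $r^{|\alpha|}A_{(\alpha)}$, where $A_{(\alpha)}$ are the coefficients of the formal inverse of $I+H$. So this formal inverse has radius of convergence at least $1$.

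We have $\re A=A^*(I+h)A\ge A^*A$, and the formula for $Q$ follows from Lemma \ref{rho}. Since $A(0)$ is invertible, comparison of terms of lowest degree shows that $A(S)$ is injective. An operator with positive real part has the same kernel as its adjoint. Hence $A(S)$ has dense range, and by \eqref{calc} so has $A(X)$.
\end{proof}

Consequently, for absolutely continuous $X$ there is a positive self-adjoint operator $\widetilde h(X)$ such that
$$(I+\widetilde h(X))^{-1}=\rho(A(X)).$$

\section{Fatou's theorem at an arbitrary row contraction}

We now prove the main theorem. Normalized Lebesgue measure on $\TT$ is denoted by $m$, and $P_z$ is the classical Poisson kernel. A family of positive self-adjoint operators is called measurable if the family of resolvents is weakly measurable.

\begin{theorem}\label{main}
Let $X$ be any row contraction. Then the following hold.
\begin{enumerate}
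\item[(i)] For almost every $\zeta\in\TT$, $h(zX)$ converges in the strong resolvent sense to a positive self-adjoint operator $T_\zeta$ as $z\to\zeta$ nontangentially. Moreover $(I+T_\zeta)^{-1}=\rho(a(\zeta))$, where $a(\zeta)$ is the strong nontangential limit of $A(zX)$.
\item[(ii)] For all $z\in\DD$ and $x\in\cE\otimes\cH$,
$$\int_\TT P_z(\zeta)\,T_\zeta[x]\,dm(\zeta)\le\ip{h(zX)x}{x}.$$
\item[(iii)] If another measurable family $T'_\zeta$ satisfies {\rm(ii)}, then $T'_\zeta\le T_\zeta$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
The bounded holomorphic function $a(z)=A(zX)$ has strong nontangential limits $a(\zeta)\in\mathfrak C$ almost everywhere \cite[Section V.2]{SF}. Put
$$\varphi_x(\zeta)=\ip{\rho(a(\zeta))x}{x}.$$
By \eqref{var} this function is bounded and measurable.

For $t>0$ the function $(a(z)+t)^{-1}$ is bounded and holomorphic, so it is the Poisson integral of $(a(\zeta)+t)^{-1}$. Apply \eqref{jensen}, with $K$ the embedding of the constants in $L^2(P_z\,dm;\cE\otimes\cH)$ and $Y$ the multiplication by $\re(a(\zeta)+t)^{-1}$. We get
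$$\ip{\rho_t(a(z))x}{x}\le\int P_z(\zeta)\ip{\rho_t(a(\zeta))x}{x}\,dm(\zeta).$$
Let $t\to0$. Lemma \ref{rho} and bounded convergence give
\begin{equation}\label{sub}
\ip{Q(zX)x}{x}\le\int P_z\,\varphi_x\,dm.
\end{equation}
Fix a countable dense set $\mathcal D\subset\cE\otimes\cH$. For almost every $\zeta$ and all $x\in\mathcal D$, the right side of \eqref{sub} tends nontangentially to $\varphi_x(\zeta)$. By Lemma \ref{crit}, $Q(zX)\to\rho(a(\zeta))$ strongly at these points.

For each $x$, the positive harmonic function $\ip{h(zX)x}{x}$ has a finite radial limit $w_x(\zeta)$ almost everywhere, and it dominates the Poisson integral of $w_x$. Passing to the limit in \eqref{dual}, we obtain
\begin{equation}\label{lsc}
\sup_u\{2\re\ip ux-\ip{\rho(a(\zeta))u}{u}\}\le\|x\|^2+w_x(\zeta)\qquad\text{a.e.}
\end{equation}
Thus almost everywhere $\mathcal D$ is orthogonal to $\ker\rho(a(\zeta))$, so $\rho(a(\zeta))$ is injective. This proves (i). Inequality \eqref{lsc} now says that $T_\zeta[x]\le w_x(\zeta)$, which gives (ii).

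For (iii), let $u_k$ be the Poisson integral of the bounded family $T'_{\zeta,k}=T'_\zeta(I+T'_\zeta/k)^{-1}$. Then $u_k(z)\le h(zX)$, so $Q(zX)\le(I+u_k(z))^{-1}$. Also $u_k(r\zeta)\to T'_{\zeta,k}$ strongly for almost every $\zeta$. Hence $(I+T_\zeta)^{-1}\le(I+T'_{\zeta,k})^{-1}$ almost everywhere, and we let $k\to\infty$.
\end{proof}

The operator $T_\zeta$ cannot be obtained by taking the limits $w_x$ one vector at a time. For example, let $n=1$, $X=1$, $\cE=L^2(\TT)$, and let $h(z)$ be multiplication by $P_z$. Then $w_x=|x|^2$, whereas $T_\zeta=0$ for every $\zeta$.

\begin{corollary}\label{small}
The set $\Exc(h,X)$ is always null. In addition:
\begin{enumerate}
\item[(i)] If $\zeta X$ is unitarily equivalent to $X$ for every $\zeta\in\TT$, it is empty.
\item[(ii)] If $X$ is absolutely continuous, it is meager. In fact, for $\zeta$ in a dense $G_\delta$ subset of $\TT$, $h(zX)\to\widetilde h(\zeta X)$ in the strong resolvent sense as $z\to\zeta$ in any manner within $\DD$.
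\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) the set is null and invariant under rotations.

For (ii), note that $z\mapsto A(zS)$ is strongly continuous on $\overline\DD$, as one sees on the vectors $e\otimes e_\beta$. By \eqref{calc}, so is $a(z)=A(zX)$. By \eqref{var}, each $\varphi_x$ is then lower semicontinuous on $\TT$, and hence continuous at the points of a dense $G_\delta$ set. Intersect these sets over $x\in\mathcal D$. At a point $\zeta$ of the intersection, the right side of \eqref{sub} tends to $\varphi_x(\zeta)$ as $z\to\zeta$, and Lemma \ref{crit} applies.
\end{proof}

\section{Unrestricted limits and the Poisson representation}

Replacing the classical Poisson kernel by $K_Z$, we can leave the disc $\{zX\}$ altogether. Let $\cJ$ be a set of noncommutative polynomials, possibly empty, such that
$$\cN=F^2\ominus\overline{\operatorname{span}}\{S_\alpha p(S)F^2:\ \alpha\in\FF_n^+,\ p\in\cJ\}\ne\{0\}.$$
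The pure row contraction $B=(P_\cN S_i|_\cN)_{i=1}^n$ is the universal model of the variety defined by $\cJ$ \cite{Po-var}. The empty set gives $B=S$, and the set of commutators gives the Drury--Arveson shift.

\begin{theorem}\label{unres}
Let $Z$ run through a net in $[B(\cN)^n]_1$ such that $p(Z)=0$ for $p\in\cJ$, and $Z_i\to B_i$, $Z_i^*\to B_i^*$ strongly. Then $h(Z)\to\widetilde h(B)$ in the strong resolvent sense.
\end{theorem}

\begin{proof}
Since $K_Z^*(S_\alpha p(S)\otimes I)=Z_\alpha p(Z)K_Z^*=0$, the range of $K_Z$ lies in $\cN\otimes\cN$. The operator $A(B)^*$ is the restriction of $A(S)^*$ to $\cE\otimes\cN$. So \eqref{inter} reads $K_ZA(Z)^*=(A(B)^*\otimes I)K_Z$. It follows that
$$A(Z)=K_Z^*(A(B)\otimes I)K_Z,\qquad (A(Z)+t)^{-1}=K_Z^*\big((A(B)+t)^{-1}\otimes I\big)K_Z.$$
Take real parts in the second identity, apply \eqref{jensen}, and let $t\to0$. This gives
\begin{equation}\label{ncsub}
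Q(Z)\le K_Z^*\big(\rho(A(B))\otimes I\big)K_Z.
\end{equation}

Along the net, $\Delta_Z\to\Delta_B$ strongly, so $K_Z^*(e_\alpha\otimes x)=Z_\alpha\Delta_Zx\to K_B^*(e_\alpha\otimes x)$. Thus $K_Z^*\to K_B^*$ strongly. As $K_Z$ and $K_B$ are isometries, $K_Z\to K_B$ strongly as well.

Now $\Delta_B^2=\ip{\cdot}{P_\cN1}P_\cN1$, and $P_\cN1\ne0$ because $B$ is pure. With $\omega=P_\cN1/\|P_\cN1\|$ we find $\Delta_BB_\alpha^*x=\ip{x}{e_\alpha}\omega$, that is, $K_Bx=x\otimes\omega$. Hence $K_Z^*(Y\otimes I)K_Z\to Y$ strongly for every $Y\in B(\cE\otimes\cN)$. In particular $A(Z)\to A(B)$, and the right side of \eqref{ncsub} tends to $\rho(A(B))$. Lemma \ref{crit} finishes the proof.
\end{proof}

For the rest of this section let $T=\widetilde h(S)$, and let $\iota:\cE\to\cE\otimes F^2$ be the map $e\mapsto e\otimes1$. We use the following facts from \cite[Lemma 8.1]{Po}. A free pluriharmonic function is positive if and only if its Toeplitz form is positive on polynomials. In that case its analytic coefficients satisfy $\|\sum_{|\alpha|=k}h_{(\alpha)}^*h_{(\alpha)}\|^{1/2}\le\|h(0)\|$.

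The factorization of $Q(sS)$ in the next lemma is Popescu's \cite{Po-an}. What we need is its behavior as $s\to1$.

\begin{lemma}\label{G}
There are contractive free holomorphic functions $G_s$, $0<s<1$, and $G$ such that:
\begin{enumerate}
\item[(i)] $G_s(V)G_s(V)^*=Q(sV)$ for each absolutely continuous row isometry $V$;
\item[(ii)] $G_s(S)\to G(S)$ strongly, $G(S)$ is injective, and $G(S)G(S)^*=(I+T)^{-1}$;
\item[(iii)] $Q(Z)\le G(Z)G(Z)^*$ whenever $\|Z\|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify bounded holomorphic functions with their values at $S$. Write $Q_s=Q(sS)$ and $Q_1=(I+T)^{-1}$. In the equivalent inner product $\ip{Q_s^{-1}\cdot}{\cdot}$, $s<1$, the operators $R_i$ form a pure row isometry with wandering subspace $Q_s\iota\cE$. By the Wold decomposition there is an invertible $G_s$, commuting with the $R_i$, such that
$$G_s\iota=Q_s\iota(\iota^*Q_s\iota)^{-1/2},\qquad G_s^*Q_s^{-1}G_s=I.$$
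Thus $G_sG_s^*=Q_s$.

Put $\Phi=G_s^{-1}$. We have $\Phi\iota=G_s^*(I+h(sS))\iota$, and $G_s^*$ does not raise degrees. So the homogeneous part of $\Phi$ of degree $k$ has norm $O(s^k)$. Therefore $\Phi^*\Phi=I+h(sS)$ is an identity in $B(\cE)\otimes_{\min}C^*(S_1,\dots,S_n)$, and it remains true when $S$ is replaced by $V$. As $G_s(V)=\Phi(V)^{-1}$, we obtain (i).

By Theorem \ref{unres}, $Q_s\to Q_1$ strongly. By \eqref{jensen}, $\iota^*Q_s\iota\ge(I+h(0))^{-1}$. So $G_s\iota$ converges strongly, and therefore so does $G_s$. The limit $G$ is injective, since $G(0)=(\iota^*Q_1\iota)^{1/2}$ is invertible. Let $s\to1$ in
$$Q_s-\sum R_iQ_sR_i^*=G_s\iota\iota^*G_s^*=Q_s\iota(\iota^*Q_s\iota)^{-1}\iota^*Q_s.$$
We see that $Q_1$ and $GG^*$ both solve $Y-\sum R_iYR_i^*=G\iota\iota^*G^*$. Since $(R_1,\dots,R_n)$ is pure, this equation has only one bounded solution. This proves (ii).

Finally, the proof of \eqref{ncsub} with $B=S$ applies to $Z$ on any Hilbert space. Together with (ii) and \eqref{inter}, it gives (iii).
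\end{proof}

For a polynomial $x\in\cE\otimes F^2$ put $q_h(x)=\lim_{r\to1}\ip{h(rS)x}{x}$. This is the Toeplitz form whose entries are the moments of the Herglotz--Riesz map of $h$. The following theorem extends the representation in \cite[Theorem 3.1]{Po} to positive functions. For $\cE=\CC$ the decomposition is that of \cite{JM}.

\begin{theorem}\label{rep}
\begin{enumerate}
\item[(i)] $T=\widetilde h(S)$ is the largest positive self-adjoint operator such that $T[x]\le q_h(x)$ for all polynomials $x$.
\item[(ii)] There are positive free pluriharmonic functions $h_a$, $h_s$ such that
$$h=h_a+h_s,\qquad \ip{h_a(Z)v}{v}=(T\otimes I)[K_Zv],\qquad \widetilde{h_a}(S)=T,\qquad\widetilde{h_s}(S)=0.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The inequality $T[x]\le q_h(x)$ follows from \eqref{dual} and Theorem \ref{unres}. Let $T'$ also satisfy it. Denote by $U_z$ the operator that multiplies terms of degree $k$ by $z^k$. For polynomials $x$, convexity gives
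$$\ip{h(rS)x}{x}=\int P_r(\zeta)\,q_h(U_\zeta x)\,dm(\zeta)\ge q_h(U_rx)\ge T'[U_rx].$$
By lower semicontinuity, $\ip{h(rS)x}{x}\ge T'[U_rx]$ for all $x$. Apply this to $x_r=Q(rS)u$, which tends to $x=(I+T)^{-1}u$. We get
$$T'[x]\le\liminf_{r\to1}T'[U_rx_r]\le\lim_{r\to1}\big(\ip{u}{x_r}-\|x_r\|^2\big)=T[x].$$
The domain of $T$ is a form core, so $T'\le T$.

(ii) By Lemma \ref{G}, $\|x\|^2+T[x]=\|G(S)^{-1}x\|^2$ on the form domain of $T$. Hence the sesquilinear form of $T$ satisfies $T[R_ix,R_jy]=\delta_{ij}T[x,y]$. For homogeneous $x$ we have $T[x]\le q_h(x)\le\|h(0)\|\,\|x\|^2$. Thus the restriction of this form to polynomials is $q_{h_a}$ for a free pluriharmonic function $h_a$. Both $h_a$ and $h_s=h-h_a$ have positive Toeplitz forms, so they are positive.

The homogeneous components $v_k$ of $K_Zv$ decay geometrically. Therefore
$$(T\otimes I)[K_Zv]=\lim_{r\to1}\sum_{j,k}r^{|j-k|}(T\otimes I)[v_j,v_k]
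=\lim_{r\to1}\ip{(h_a(rS)\otimes I)K_Zv}{K_Zv}=\ip{h_a(Z)v}{v}.$$
Part (i), applied to $h_a$ and to $h$, gives $\widetilde{h_a}(S)=T$. It also shows that the form sum of $T$ and $\widetilde{h_s}(S)$ is at most $T$. So $\widetilde{h_s}(S)=0$.
\end{proof}

\begin{theorem}\label{iso}
Let $V$ be an absolutely continuous row isometry. If every bounded free pluriharmonic function with coefficients in $B(\cE)$ has a strong radial limit at $V$, then every positive one has a radial limit at $V$ in the strong resolvent sense.
\end{theorem}

\begin{proof}
By hypothesis $G(sV)^*\to G(V)^*$ strongly. By Lemma \ref{G} and \eqref{calc}, $G_s(V)\to G(V)$ strongly, and
$$\|G_s(V)^*x\|^2=\ip{Q(sV)x}{x}\le\|G(sV)^*x\|^2\to\|G(V)^*x\|^2.$$
So the weak convergence $G_s(V)^*x\to G(V)^*x$ holds in norm. Hence $Q(sV)\to G(V)G(V)^*$ strongly. The limit is injective, because $G(S)$, and with it $G(V)$, has dense range.
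\end{proof}

\section{Exceptional sets at pure row contractions}

For bounded $h$ and pure $X$ the exceptional set is empty \cite[Theorem 3.3]{Po}. We show that for positive $h$ the null set in Theorem \ref{main} can be neither removed nor subjected to a stronger metric condition.

\begin{theorem}\label{null}
Let $n\ge2$ and let $N\subset\TT$ be an $F_\sigma$ set. The following are equivalent:
\begin{enumerate}
\item[(i)] $m(N)=0$;
\item[(ii)] $N\subset\Exc(h,X)$ for some pure row contraction $X$ and some positive free pluriharmonic function $h$ with operator coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (ii) implies (i). For the converse it is enough to treat closed $N$, with $\|h(0)\|\le2$. The general case follows by taking direct sums of the functions and of the row contractions.

Let $Y,L:\cE\otimes F^2\to F^2$ be polynomials in $S$ with coefficients in $B(\cE,\CC)$. Then $L^*Y$ is the value at $S$ of the pluriharmonic polynomial $(L^*Y)(Z)=K_Z^*(L^*Y\otimes I)K_Z$. Harnack's inequality \cite[Theorem 2.7]{Po} states that $\|u(Z)\|\le\|u(0)\|\frac{1+r}{1-r}$ for positive $u$ and $\|Z\|\le r$. Applying it to $Y^*Y$ and $L^*L$, we get
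\begin{equation}\label{harn}
\|(L^*Y)(Z)\|\le\frac{1+r}{1-r}\,\|L\iota\|\,\|Y\iota\|,\qquad\|Z\|\le r.
\end{equation}

\emph{Step 1: the function.} Put $\epsilon_k=2^{-k}$ and $\Lambda_k=8\epsilon_k^{-2}$ for $k\ge1$. We shall choose numbers $c_k>0$, integers $m_k\ge1$, and one-variable polynomials $p_k,\psi_k$ with $\|p_k\|_\infty\le1$ and $\|\psi_k\|_2=1$. Consider the words
$$\alpha_k=g_1^{m_k}g_2,\qquad\beta_k=g_1^{m_k}g_2^{k+1}g_1,\qquad\vartheta_k=\alpha_k\cdots\alpha_1,\qquad\vartheta_0=g_0.$$
Let $\cE=\CC\oplus\bigoplus_k(\CC^{m_k}\oplus\CC^{m_k})$. Denote the components of $x\in\cE\otimes F^2$ by $x_0$, $x_{k,j}$, $x'_{k,j}$, where $0\le j<m_k$. Define
\begin{gather*}
L_kx=c_k\sum_jS_1^jx_{k,j},\qquad L'_kx=c_k\sum_jS_1^jx'_{k,j},\qquad Y_0x=x_0,\qquad Y_k=S_{\alpha_k}Y_{k-1}+L_k,\\
C_k=\Lambda_k(L'_k-S_{\beta_k}L_k),\qquad D_k=\Lambda_kp_k(S_{\alpha_k})L_k,\\
h_k=Y_k^*Y_k+\sum_{l=1}^k(C_l^*C_l+D_l^*D_l),\qquad h'_k=h_k-D_k^*D_k.
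\end{gather*}
Starting from $s_0=0$, we make the following choices at stage $k$, in the order given.
\begin{enumerate}
\item[(a)] Choose $c_k$ with $10\Lambda_kc_k\frac{1+s_{k-1}}{1-s_{k-1}}\le\epsilon_k$, and then $m_k\ge8(c_k\epsilon_k)^{-2}$. This determines $h'_k$.
\item[(b)] Choose $r_k<1$ with $r_k>\max(s_{k-1},1-\epsilon_k)$ and $\|h'_k(r_kS)-h'_k(S)\|\le\epsilon_k$.
\item[(c)] Let $d_k=m_k+1$ and $N_k=\{\zeta^{d_k}:\zeta\in N\}$. This closed null set is a peak set for the disc algebra \cite{Ho}. Approximating a high power of a peak function, we find $p_k$ with $|p_k|>3/4$ on $N_k$ and $\|p_k\|_2$ as small as we please. Note that $\|D_k\iota\|\le\Lambda_kc_km_k\|p_k\|_2$. So, by \eqref{harn}, we may require $\|p_k\|_2\le\epsilon_k/8$ and $\|(D_k^*D_k)(r_kS)\|\le\epsilon_k$.
\item[(d)] Let $\psi_k(w)=M^{-1/2}\sum_{j<M}w^j$. By Fej\'er's theorem, for large $M$ we have $\|p_k(w)\psi_k(\bar\zeta^{d_k}w)\|_2\ge5/8$ for all $\zeta\in N$. Then
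\begin{equation}\label{res}
\big\|p_k(w)\big(1+\epsilon_k\psi_k(\bar\zeta^{d_k}w)\big)\big\|_2\ge\epsilon_k/2,\qquad\zeta\in N.
\end{equation}
\item[(e)] Choose $s_k\in(r_k,1)$ with $\|h_k(s_kS)-h_k(S)\|\le\epsilon_k$.
\end{enumerate}
We have $\|L_k\iota\|=c_k$, $\|Y_k\iota\|\le2$, $\|C_k\iota\|\le2\Lambda_kc_k$ and $\|D_k\iota\|\le\Lambda_kc_k$. By \eqref{harn} and (a), $\|h_k(Z)-h_{k-1}(Z)\|\le\epsilon_k$ for $\|Z\|\le s_{k-1}$. So $h_k$ converges uniformly on each smaller ball. By \cite[Theorem 2.5]{Po}, the limit $h$ is free pluriharmonic. It is positive, $\|h(0)\|\le2$, and
\begin{equation}\label{tail}
\|h(Z)-h_k(Z)\|\le\epsilon_k,\qquad\|Z\|\le s_k.
\end{equation}

\emph{Step 2: the row contraction.} For $\zeta\in\TT$ put
$$y_k^\zeta=\big(I+\epsilon_k\psi_k(\bar\zeta^{d_k}S_{\alpha_k})\big)e_{\vartheta_{k-1}}.$$
Let $\cM_\zeta$ be the smallest closed subspace of $F^2$ that is invariant under all $S_i^*$ and contains $1$ and the vectors $S_{\beta_k}S_{\alpha_k}y_k^\zeta$, $k\ge1$. Let $X$ be the compression of $S$ to $\cM_1$. It is pure.

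We have $\cM_\zeta=U_\zeta^*\cM_1$ and $h(r\zeta S)=U_\zeta h(rS)U_\zeta^*$. So $h(r\zeta X)$ is unitarily equivalent to the compression of $h(rS)$ to $\cE\otimes\cM_\zeta$. The equivalence fixes the unit vector $\mathbf e$ whose only nonzero component is $x_0=1$. From now on $\zeta\in N$ is fixed.

\emph{Step 3: the radii $r_k$.} Write $\beta_k=g_1^j\tau_{k,j}$ for $0\le j<m_k$. Let $x$ have the components
$$x_0=1,\qquad x_{k,j}=-\frac{S_1^{m_k-j}S_2y_k^\zeta}{c_km_k},\qquad x'_{k,j}=-\frac{S_{\tau_{k,j}}S_{\alpha_k}y_k^\zeta}{c_km_k},$$
all others being zero. Then $x\in\cE\otimes\cM_\zeta$, and $\|x-\mathbf e\|\le\epsilon_k$ by (a). We have $L_kx=-S_{\alpha_k}y_k^\zeta$ and $C_kx=0$. Also $C_lx=D_lx=0$ for $l<k$, and $Y_kx=S_{\alpha_k}(e_{\vartheta_{k-1}}-y_k^\zeta)$. Thus $\ip{h'_k(S)x}{x}=\epsilon_k^2$. By (b), (c) and \eqref{tail},
$$\ip{h(r_kS)x}{x}\le\epsilon_k^2+3\epsilon_k\|x\|^2.$$
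Using $x$ as a test vector in \eqref{dual}, we conclude that
\begin{equation}\label{one}
\lim_{k\to\infty}\ip{Q(r_k\zeta X)\mathbf e}{\mathbf e}=1.
\end{equation}

\emph{Step 4: the radii $s_k$.} Each word occurring in $S_{\beta_l}S_{\alpha_l}y_l^\zeta$ is $\beta_l$ followed by a word with no two consecutive letters $g_2$. So the factor $g_1g_2^{k+1}g_1$ occurs in these words only for $l=k$, and only at the end of $\beta_k$. As $\tau_{k,j}$ ends with this factor,
$$S_{\tau_{k,j}}^*\cM_\zeta\subset\CC v,\qquad v:=S_{\alpha_k}y_k^\zeta.$$

Let $x\in\cE\otimes\cM_\zeta$ be arbitrary. Then $S_{\beta_k}^*L'_kx=\lambda v$ for some $\lambda\in\CC$. Applying $S_{\beta_k}^*$ to $C_kx$ gives
$$\|L_kx-\lambda v\|\le\|C_kx\|/\Lambda_k.$$
By \eqref{res}, $\|p_k(S_{\alpha_k})v\|\ge\epsilon_k/2$. Since $p_k(S_{\alpha_k})$ is a contraction, it follows that $|\lambda|\epsilon_k/2\le(\|C_kx\|+\|D_kx\|)/\Lambda_k$. As $\|v\|\le2$, we get
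$$\|L_kx\|\le\frac{5}{\epsilon_k\Lambda_k}\big(\|C_kx\|+\|D_kx\|\big)\le\epsilon_k\big(\|C_kx\|^2+\|D_kx\|^2\big)^{1/2}.$$
This holds for every $k$. The recursion for $Y_k$ gives $\|x_0\|\le\|Y_kx\|+\sum_{l\le k}\|L_lx\|$. By the Cauchy--Schwarz inequality, $\|x_0\|^2\le2\ip{h_k(S)x}{x}$. Using (e) and \eqref{tail}, we obtain
$$\ip{h(s_kS)x}{x}\ge\tfrac12|\ip{x}{\mathbf e}|^2-2\epsilon_k\|x\|^2.$$
By \eqref{dual}, $\limsup_k\ip{Q(s_k\zeta X)\mathbf e}{\mathbf e}\le2/3$. In view of \eqref{one}, $Q(r\zeta X)$ does not even converge weakly.
\end{proof}

The construction used two letters and operator coefficients. For a single exceptional point neither is needed. Let $k_\lambda(z)=(1-\bar\lambda z)^{-1}\in H^2(\DD)$. For a positive measure $\mu$ on $\TT$, write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$ and $h_\mu$ for the Poisson integral. For $n=1$,
$$\ip{h_\mu(rS)x}{x}=I_r(x,\mu):=\iint P_{r\zeta}(w)|x(w)|^2\,dm(w)\,d\mu(\zeta).$$

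\begin{lemma}\label{step}
Let $\cM$ be spanned by finitely many kernels $k_\lambda$. Let $\mu=\delta_1+\mu'$, where $\mu'\ge0$ has finite support in $\TT\setminus\{1\}$, and assume that $\|\cdot\|_\mu$ is a norm on $\cM$. Given $\epsilon\in(0,1)$, there are finitely many new points $\lambda_j\in\DD$ with $\sum(1-|\lambda_j|)<\epsilon$, and a measure $\nu\ge0$ of mass less than $\epsilon$ with finite support in $\TT\setminus\{1\}$, such that $\cM'=\operatorname{span}\{k_{\lambda_j}\}$ has the following properties.
\begin{enumerate}
\item[(i)] $\|\cdot\|_{\mu+\nu}$ is a norm on $\cM+\cM'$. For $x\in\cM$ and $y\in\cM'$,
$$\|x\|_\mu\le(1+\epsilon)\|x+y\|_{\mu+\nu},\qquad|y(0)|\le\epsilon\|x+y\|_{\mu+\nu}.$$
\item[(ii)] There are $r\in(1-\epsilon,1)$ and $y\in\cM'$ with $\|y\|<\epsilon$ and $I_r(1-y,\mu+\nu)<\mu'(\TT)+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take a large integer $J$ and then a small $\delta>0$. The letter $C$ denotes absolute constants. Put
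$$\eta=J^{-2/3},\quad\zeta_j=e^{ij\delta},\quad\lambda_j=(1-\eta\delta)\zeta_j\quad(J<j\le2J),\qquad\nu=J^{-2}\sum_j\delta_{\zeta_j},\qquad r=1-\delta.$$
Both $[k_{\lambda_l}(\lambda_j)]$ and $[k_{\lambda_l}(\zeta_j)]$ have off-diagonal entries bounded by $C/(\delta|j-l|)$. So their off-diagonal parts have norm at most $C\delta^{-1}\log J\le(2\eta\delta)^{-1}$. The diagonal entries of the first matrix are at most $(\eta\delta)^{-1}$, and those of the second equal $(\eta\delta)^{-1}$. Hence $y=\sum c_jk_{\lambda_j}$ satisfies
\begin{equation}\label{gram}
\|y\|^2\le\frac{2\|c\|^2}{\eta\delta},\qquad\|y\|_\nu\ge\frac{\|c\|}{2J\eta\delta}.
\end{equation}

(i) We have $|y(1)|\le C\|c\|/(\sqrt J\delta)\le CJ^{-1/6}\|y\|_\nu$. At $0$ and at the atoms of $\mu'$, the kernels $k_{\lambda_j}$ stay bounded as $\delta\to0$. So for small $\delta$,
$$\|y\|_\mu+|y(0)|\le CJ^{-1/6}\|y\|_\nu.$$
For $x\in\cM$ we have $\|x\|_\nu\le C'J^{-1/2}\|x\|_\mu$, where $C'$ depends only on $\cM$ and $\mu$. Thus $u=x+y$ satisfies
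$$\|x\|_\mu\le\|u\|_\mu+CJ^{-1/6}\|y\|_\nu,\qquad\|y\|_\nu\le\|u\|_\nu+C'J^{-1/2}\|x\|_\mu.$$
For large $J$ these give $\|x\|_\mu\le(1+\epsilon)\|u\|_{\mu+\nu}$ and $\|y\|_\nu\le2\|u\|_{\mu+\nu}$. Part (i) follows.

(ii) Take $c_j=(1-\bar\lambda_j)/J$. Then $|c_j|\le C\delta$, and
$$1-y=(1-z)g,\qquad g=J^{-1}\sum\bar\lambda_jk_{\lambda_j}.$$
By \eqref{gram}, $\|y\|^2\le CJ\delta/\eta$ and $\|g\|^2\le2/(J\eta\delta)$. Since $|1-w|^2P_r(w)\le8\delta$ on $\TT$, we get $I_r(1-y,\delta_1)\le CJ^{-1/3}$.

The atoms of $\nu$ have angular spacing $\delta$, so $h_\nu(rw)\le C/(J^2\delta)$ on $\TT$. Therefore
$$I_r(1-y,\nu)\le2\nu(\TT)+\frac{C\|y\|^2}{J^2\delta}\le CJ^{-1/3}.$$
Finally, let $\delta\to0$ with $J$ fixed. Then $\|y\|_\infty\le CJ/\eta$, and $y\to0$ uniformly outside any neighborhood of $1$. Hence $I_r(1-y,\mu')\to\mu'(\TT)$.
\end{proof}

\begin{theorem}\label{scalar}
For every $n\ge1$ there are a positive free pluriharmonic function $h$ with scalar coefficients and a pure row contraction $X$ such that $(I+h(rX))^{-1}$ has no weak limit as $r\to1$.
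\end{theorem}

\begin{proof}
It suffices to treat $n=1$, since the other coordinates of $X$ may be taken to be zero. Start from $\cM_0=\CC1$ and $\mu_0=\delta_1$. Apply Lemma \ref{step} repeatedly, with numbers $\epsilon_k$ of sum at most $1/8$, to obtain increasing spaces $\cM_k$, increasing measures $\mu_k$, radii $r_k$ and vectors $y_k$.

By (i), $|u(0)|\le\kappa_k\|u\|_{\mu_k}$ on $\cM_k$, where $1+\kappa_k=2\prod_{l\le k}(1+\epsilon_l)$. Thus $\kappa_k^2\le2$. As $\cM_k$ is finite dimensional, there is $s_k\in(r_k,1)$ with
\begin{equation}\label{low}
I_{s_k}(u,\mu_k)\ge\tfrac12|u(0)|^2-\epsilon_k\|u\|^2,\qquad u\in\cM_k.
\end{equation}
Let $\mu=\lim\mu_k$ and $h=h_\mu$. Let $\cM$ be the closure of $\bigcup\cM_k$, and let $X$ be the compression of $S$ to $\cM$. We choose the numbers $\epsilon_l$, $l>k$, so small that
\begin{equation}\label{later}
I_{r_k}(1-y_k,\mu-\mu_k)\le\epsilon_k,\qquad\big\|P_{\cM\ominus\cM_k}h_{\mu_k}(s_kS)|_{\cM_k}\big\|\le\epsilon_k.
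\end{equation}
To see that the second condition can be met, write $\cM\ominus\cM_k=b_k(H^2\ominus bH^2)$. Here $b_k$ is the Blaschke product of the points used up to stage $k$, and $b$ is that of the later points. The projection of $k_\lambda$ on $H^2\ominus bH^2$ has squared norm $(1-|b(\lambda)|^2)/(1-|\lambda|^2)$. So the projection onto $\cM\ominus\cM_k$ tends strongly to zero with $\sum_{l>k}\epsilon_l$, and $\cM_k$ is finite dimensional.

Decompose $u\in\cM$ orthogonally with respect to $\cM_k$. Since $1\in\cM_k$, \eqref{low} and \eqref{later} give
$$\ip{h(s_kX)u}{u}\ge I_{s_k}(u,\mu_k)\ge\tfrac12|u(0)|^2-2\epsilon_k\|u\|^2.$$
By \eqref{dual}, $\limsup\ip{Q(s_kX)1}{1}\le2/3$. On the other hand, Lemma \ref{step}(ii) and \eqref{later} give $I_{r_k}(1-y_k,\mu)\le\frac18+\epsilon_k$. Using the test vectors $1-y_k$ in \eqref{dual}, we obtain $\liminf\ip{Q(r_kX)1}{1}\ge7/8$.
\end{proof}

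\section{An exceptional row isometry}

Theorem \ref{scalar} shows that Theorem \ref{iso} is false for nonisometric tuples. We close by showing that the hypothesis of Theorem \ref{iso} on bounded functions does not follow from absolute continuity. In particular, ``pure'' cannot be replaced by ``absolutely continuous'' in \cite[Theorem 3.3]{Po}. The row isometry is an inductive limit of shifts, a construction familiar from the theory of free semigroup algebras \cite{DKP}.

\begin{theorem}
For $n\ge2$ there are an absolutely continuous row isometry $V$ and a bounded positive free pluriharmonic function $h$, with scalar coefficients, such that $h(rV)$ has no strong limit as $r\to1$.
\end{theorem}

\begin{proof}
For $k\ge1$ put
$$a_k=1-4^{-k},\qquad u_k(z)=\frac{\sqrt{1-a_k^2}}{1-a_kz},\qquad p_k(z)=\frac{(1-a_k)(1-z)(z-a_k)}{(1-a_kz)^3}.$$
On $\TT$ we have $|p_k(z)|\le\min\{4^k|1-z|,\ 4^{1-k}/|1-z|\}$. So $\sum_k|p_k|^2$ is bounded.

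The operators $S_1^jS_2$, $j\ge0$, are isometries with orthogonal ranges. Hence
$$\Theta_k=S_2\,u_1(S_1)S_2\cdots u_{k-1}(S_1)S_2$$
is an isometry. Moreover $p_k(S_1)^*u_k(S_1)S_2=\overline{p_k(a_k)}\,u_k(S_1)S_2=0$. The operators $\Theta_kp_k(S_1)$ therefore have orthogonal ranges, and
$$f(S)=\sum_{k\ge1}\Theta_kp_k(S_1)$$
converges strongly. It defines a bounded free holomorphic function $f$.

The map $W_k:e_\gamma\mapsto S_\gamma S_2u_k(S_1)1$ is an isometry of $F^2$ commuting with the $S_i$. Let $\cK$ be the inductive limit of copies of $F^2$ under $W_1,W_2,\dots$, with embeddings $J_k$, $k\ge0$, such that $J_{k-1}=J_kW_k$. The relations $V_iJ_k=J_kS_i$ define an absolutely continuous row isometry $V$ on $\cK$.

Put $\xi_k=J_k1$ and $v_k=u_k(V_1)\xi_k$. Then $\xi_{k-1}=V_2v_k$, so $V_1^*\xi_k=0$ for all $k$. It follows that
$$V_2^*\xi_0=v_1,\qquad V_1^*v_k=a_kv_k,\qquad V_2^*v_k=\sqrt{1-a_k^2}\,v_{k+1}.$$
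The vectors $v_k$ are orthonormal, since for $l\ge k$ all words in $J_l^*v_k$ contain $g_2$ exactly $l-k$ times. From the displayed relations,
$$f(rV)^*\xi_0=\sum_{k\ge1}r^k\,p_k(ra_k)\prod_{j<k}\frac{1-a_j^2}{1-ra_j^2}\ v_k.$$
Each coefficient tends to zero as $r\to1$, so $f(rV)^*\xi_0\to0$ weakly.

Now take $r=a_k$ in the $k$th coefficient. As $k\to\infty$ we have $a_k^k\to1$ and $p_k(a_k^2)\to-2/27$, while the product is at least $\prod_{j<k}(1+4^{j-k})^{-1}\ge e^{-1/3}$. So $f(rV)^*\xi_0$ does not converge in norm. Since $f(rV)$ converges strongly, the function $h=\|f\|_\infty+\re f$ has the required property.
\end{proof}

\end{document}
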